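\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\En}{\E^{(n)}}
\newcommand{\e}{\mathbf e}
\newcommand{\Fo}{\mathcal F}
\newcommand{\Io}{\mathcal I}
\newcommand{\Po}{\mathcal P}
\newcommand{\Uo}{\mathcal U}
\newcommand{\Ss}{\mathcal S}
\newcommand{\x}{\mathsf x}
\newcommand{\y}{\mathsf y}
\newcommand{\z}{\mathsf z}
\newcommand{\tM}{\widetilde M}

\title[The Brown--Levin theorem]{A short proof of the Brown--Levin theorem on multiple elliptic polylogarithms}
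\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown and Levin constructed multiple elliptic polylogarithms by averaging the classical ones over powers of $q$, and showed that they account for all iterated integrals on a punctured elliptic curve and on its configuration spaces. We give a short, self-contained proof. The average is a single iterated integral of Kronecker functions along a half-line, and its convergence, poles and differential equation can be read off from this formula. That the resulting functions suffice follows from a lemma of linear algebra about unipotent monodromy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
In genus zero, iterated integrals on configuration spaces are computed by the multiple polylogarithms
\begin{equation}\label{Iseries}
I_{n_1,\ldots,n_\ell}(t_1,\ldots,t_\ell)=\sum_{a_1,\ldots,a_\ell\geq1}
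\frac{t_1^{a_1}\cdots t_\ell^{a_\ell}}{a_1^{n_1}(a_1+a_2)^{n_2}\cdots(a_1+\cdots+a_\ell)^{n_\ell}}\ .
\end{equation}
Write $\e(z)=\exp(2\pi i z)$, fix $\tau$ in the upper half-plane, and put $q=\e(\tau)$. Brown and Levin \cite{BL} transfer these functions to the elliptic curve $\E=\C/(\Z+\tau\Z)\cong\C^\times/q^\Z$ by forming the series
\begin{equation}\label{Eseries}
E_{n_1,\ldots,n_\ell}(\zeta;\alpha)=\sum_{m\in\Z^\ell}u_1^{m_1}\cdots u_\ell^{m_\ell}\,
I_{n_1,\ldots,n_\ell}(q^{m_1}t_1,\ldots,q^{m_\ell}t_\ell)\ ,
\end{equation}
where $t_j=\e(\zeta_j)$ and $u_j=\e(\alpha_j)$, and expanding it at $\alpha=0$. Their main result has three parts.
\begin{itemize}
\item[(A)] The series converges for $1<|u_j|<|q|^{-1}$ and continues meromorphically in $\alpha$. Near $\alpha=0$ its poles lie on the hyperplanes $\alpha_i+\alpha_{i+1}+\cdots+\alpha_j=0$.
\item[(B)] On a punctured curve $\E\setminus\Sigma$, iterated integration is an isomorphism from the $\Q$-algebra of integrable words in certain explicit one-forms onto a $\Q$-algebra built from the averaged functions. This gives all homotopy invariant iterated integrals on the curve, and so all periods of its unipotent fundamental groupoid.
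\item[(C)] The averaged functions are multivalued, with unipotent monodromy, on the space $\En$ of $n+1$ distinct points of $\E$ up to translation. All homotopy invariant iterated integrals on $\En$ can be expressed through them.
\end{itemize}
These are Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} below.

In \cite{BL}, part (A) is obtained by blowing up $(\mathbb P^1)^\ell$, cutting it into $(\ell+1)!$ sectors, and studying \eqref{Iseries} near the boundary strata. Parts (B) and (C) use, in addition, a rational model of the de Rham complex and Chen's de Rham theorem for $\pi_1$. Part (C) also needs a structure theorem for the bar construction of a fibration, proved elsewhere, and its last step is only outlined. Our proof uses none of these tools. It rests on the two observations which follow.

\subsection{The analytic step}
Write \eqref{Iseries} as an iterated integral from $0$ to $1$, and choose as path the spiral $q^s$, $s\geq0$. Each $t_j$ occurs in only one of the forms, so the forms can be averaged separately, and each average is the Kronecker function $F$. For instance,
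\begin{equation}\label{introformula}
E_{1,\ldots,1}(\zeta;\alpha)=(-1)^\ell\int_{\infty\tau}^0F(\zeta_1+x;\alpha_1)dx\,\cdots\,F(\zeta_\ell+x;\alpha_\ell)dx\ .
\end{equation}
Convergence is a matter of Fubini's theorem. Translation by $\tau$ maps the path into itself and rescales each form, which gives a finite recursion for the integral. The recursion shows that the only poles near the origin are $\alpha_j=0$ and $\alpha_1+\cdots+\alpha_j=0$. This is slightly sharper than (A). Coinciding arguments $\zeta_j$ need no separate treatment.

\subsection{The algebraic step}
Let $f$ have unipotent monodromy on a punctured curve. Taking differences along loops repeatedly, one arrives at single-valued functions. We exhibit combinations of averaged functions for which these last differences form an invertible matrix, namely a tensor power of the period matrix of the curve. Subtracting multiples of them lowers the order of unipotence of $f$, and we conclude by induction. The argument allows parameters, so it applies unchanged to the fibers of $\En\to\E^{(n-1)}$.

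\subsection{Plan of the paper}
In \S2 we fix notation and prove three lemmas on iterated integrals. The analytic step occupies \S3 and the algebraic step \S4. They are combined in \S5 for curves and in \S6 for configuration spaces. From the theory of iterated integrals we assume only the formal rules listed in \S\ref{sectChen}, and no result of \cite{BL} is used. As in the theorem proved there, base points are ordinary points. We do not revisit the other topics of that paper, such as the higher cohomology of $\En$, its mixed Hodge structure, or the asymptotics of Debye polylogarithms.

\subsection{Related work}
Averaging in depth one is due to Bloch \cite{Bl} and Levin \cite{Le}. The later literature mostly takes iterated integrals as the definition of elliptic polylogarithms \cite{BDDT}. Enriquez and Zerbini \cite{EZ2} prove a basis theorem for the functions so defined, and mention the comparison with the averaged functions as work in progress. We know of no proof of (A)--(C) other than \cite{BL}, and have not seen \eqref{introformula} elsewhere.

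Several of our ingredients are known. Integration kernels are treated as Poincar\'e series in \cite{BBILZ}, and their $q$-expansions are integrated term by term in \cite{DLMMW}. The recursion in \S3 is the device by which Frobenius determines Coleman integrals \cite{Co}. The proof of Lemma \ref{lemforms} adapts an argument of \cite[\S3.5]{BL}. The form $J$ of \S4 is a variant of the one in \cite[\S5.3]{BL}, which comes from \cite{CEE,LR}. For the passage between its holomorphic and periodic versions see \cite{Si} and \cite[\S2.2.5]{DHS}. Lemmas \ref{lemindep} and \ref{lemmono} use the classical pairing between words and products of loops \cite{Ch,Ha}. The closest relative of Lemma \ref{lemmono} is the description of unipotent functions of moderate growth on an affine curve in \cite[Theorem C]{EZ1}; see \cite{Br} for genus zero and for the induction on the number of points.

\section{Preliminaries}

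\subsection{Reminders on iterated integrals}\label{sectChen}
The facts in this paragraph are elementary, and can be found in \cite{Ch,Ha}. Let $M$ be a connected manifold with base point $\varrho$ and universal cover $\tM$. For one-forms $a_j$ and a path $\gamma$, put
$$\int_\gamma a_1\cdots a_N=\int_{0\leq s_1\leq\cdots\leq s_N\leq1}\gamma^*a_1(s_1)\cdots\gamma^*a_N(s_N)\ .$$
The first letter thus lies nearest to the start of the path. If $\gamma\gamma'$ is $\gamma$ followed by $\gamma'$, then
\begin{equation}\label{compose}
\int_{\gamma\gamma'}a_1\cdots a_N=\sum_{k=0}^N\int_\gamma a_1\cdots a_k\int_{\gamma'}a_{k+1}\cdots a_N\ .
\end{equation}
Hence, for loops $\gamma_j$ at $\varrho$ and a path $\gamma$ starting at $\varrho$,
\begin{equation}\label{top}
\int_{(\gamma_1-1)\cdots(\gamma_N-1)\gamma}a_1\cdots a_k=
\begin{cases}\prod_j\int_{\gamma_j}a_j&\text{if }k=N,\\ 0&\text{if }k<N.\end{cases}
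\end{equation}

Let $X$ be a space of one-forms over $\Q$ or $\C$. The \emph{integrable words} are the elements of the kernel $V(X)$ of the map
$$D[a_1|\cdots|a_N]=\sum_j[a_1|\cdots|da_j|\cdots|a_N]+\sum_j[a_1|\cdots|a_j\wedge a_{j+1}|\cdots|a_N]$$
from the tensor algebra $T(X)$ to the complex tensor algebra on all smooth forms. They form a Hopf algebra for the shuffle product and deconcatenation. Their integrals are homotopy invariant, and integration from $\varrho$ is a ring homomorphism $\int:V(X)\to C^\infty(\tM)$. If $v=c+\sum_b[v_b|b]$ is integrable, where $c$ is a scalar and $b$ runs through a basis of $X$, then the $v_b$ are integrable and
\begin{equation}\label{dint}
\textstyle d\int v=\sum_b\big(\int v_b\big)\,b\ .
\end{equation}

We say that a group acts \emph{unipotently} on a ring if it acts by automorphisms and each element of the ring is killed by a power of the augmentation ideal. The functions in $C^\infty(\tM)$ which are killed by a power of the augmentation ideal of $\pi_1(M)$ form an algebra $\Uo(M)$. By \eqref{top}, it contains every homotopy invariant iterated integral of smooth one-forms on $M$.

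\subsection{The Kronecker function}
Let $\theta$ be the odd Jacobi theta function, which has simple zeros on $\Z+\tau\Z$, and let
$$F(\xi;\alpha)=\frac{\theta'(0)\,\theta(\xi+\alpha)}{\theta(\xi)\,\theta(\alpha)}=\frac1\alpha+\frac{\theta'(\xi)}{\theta(\xi)}+O(\alpha)\ .$$
Then $F(-\xi;-\alpha)=-F(\xi;\alpha)$ and
\begin{equation}\label{quasi}
F(\xi+1;\alpha)=F(\xi;\alpha)\ ,\qquad F(\xi+\tau;\alpha)=\e(-\alpha)F(\xi;\alpha)\ .
\end{equation}
If $u=\e(\alpha)$ satisfies $1<|u|<|q|^{-1}$, Kronecker's formula \cite{W} reads
\begin{equation}\label{kronecker}
\sum_{m\in\Z}u^m\,h(\xi+m\tau)=-F(\xi;\alpha)\ ,\qquad\text{where }\ h(\xi)=\frac{2\pi i\,\e(\xi)}{1-\e(\xi)}\ .
\end{equation}
Indeed, $h(\xi+m\tau)$ is $O(|q|^m)$ as $m\to+\infty$ and $O(1)$ as $m\to-\infty$, so the sum converges normally off the lattice. Both sides transform as in \eqref{quasi} and have the same polar parts. Their difference is therefore a Laurent series $\sum c_k\e(k\xi)$ with $q^kc_k=u^{-1}c_k$, and so vanishes.

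\subsection{Differential forms}
Put $r(\xi)=\operatorname{Im}\xi/\operatorname{Im}\tau$ and $\nu=2\pi i\,dr$. By \eqref{quasi}, the expansion
$$\Omega(\xi;\alpha)=\e(\alpha r(\xi))F(\xi;\alpha)\,d\xi=\sum_{k\geq0}\omega^{(k)}\alpha^{k-1}$$
defines real-analytic forms on $\E\setminus\{0\}$. We have $\Omega(-\xi;\alpha)=\Omega(\xi;-\alpha)$ and
$$\omega^{(0)}=d\xi\ ,\qquad\omega^{(1)}=(\theta'/\theta+2\pi i\,r)\,d\xi\ ,\qquad d\omega^{(k+1)}=\nu\wedge\omega^{(k)}\ .$$
From now on $M$ is one of the following spaces, and $X$ is the $\Q$-span of the forms listed with it.
\begin{itemize}
\item $M=\E\setminus\Sigma$, for $\Sigma$ finite and non-empty. The forms are $\nu$, $d\xi$, and $\omega_\sigma^{(k)}=\omega^{(k)}(\xi-\sigma)$ for $\sigma\in\Sigma$, $k\geq1$.
\item $M=\En$, the set of $(\xi_1,\ldots,\xi_n)\in\E^n$ such that $\xi_0=0,\xi_1,\ldots,\xi_n$ are distinct. The forms are $\nu(\xi_j)$, $d\xi_j$ for $1\leq j\leq n$, and $\omega^{(k)}(\xi_j-\xi_i)$ for $0\leq i<j\leq n$, $k\geq1$.
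\end{itemize}
We fix lifts to $\C$ of the points of $\Sigma$ and of the coordinates of $\varrho$, so that $\xi$ and the $\xi_j$ become functions on $\tM$. Let $X_\C$ be the complex span of $X$, and let $\Io(M)$ and $\Io_\C(M)$ be the images of $V(X)$ and $V(X_\C)$ in $\Uo(M)$. These algebras consist of real-analytic functions by \eqref{dint}, and $\Io_\C(M)$ is stable under $\pi_1(M)$ by \eqref{compose}.

\begin{lem}\label{lemforms}
No non-trivial $\C$-linear combination of the listed forms is exact. In particular, $X_\C=X\otimes_\Q\C$.
\end{lem}

\begin{proof}
Consider first the curve. For $\omega$ of type $(1,0)$, there is a unique form $\omega'$ of type $(1,0)$ with $d\omega=\nu\wedge\omega'$. The operation $\omega\mapsto\omega'$ kills $d\xi$ and sends $\omega_\sigma^{(k+1)}$ to $\omega_\sigma^{(k)}$. Suppose that $a\nu+\omega$ is exact, where $\omega=b\,d\xi+\sum c_{\sigma,k}\,\omega_\sigma^{(k)}$. Then $\omega'=0$. If the largest $k$ which occurs were at least $2$, applying the operation $k-1$ times would give $\sum_\sigma c_{\sigma,k}\,\omega_\sigma^{(1)}\in\C\,d\xi$. This is impossible, because $\omega_\sigma^{(1)}$ has a pole at $\sigma$ and nowhere else. So only $k=1$ occurs. Integration over shrinking circles around the punctures gives $c_{\sigma,1}=0$, and integration over the two cycles of $\E$ gives $a=b=0$.

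On $\En$, restrict an exact combination to a fiber of $\En\to\E^{(n-1)}$. By the first case, the forms involving $\xi_n$ do not occur. The primitive is then constant on the fibers, so it descends to $\E^{(n-1)}$, and we use induction.
\end{proof}

For a curve, it follows that the forms $\nu\wedge d\xi$ and $\nu\wedge\omega_\sigma^{(k)}$, $k\geq1$, are also independent over $\C$. So $V(X)$ is the algebra denoted $V(X_{F_n})$ in \cite{BL}.

\begin{lem}\label{lemindep}
Let $x\in M$. If $v\in T(X_\C)$ has integral zero along every path from $\varrho$ to $x$, then $v=0$. In particular, $\int$ is injective on $V(X_\C)$, and the only single-valued functions in $\Io_\C(M)$ are the constants.
\end{lem}

\begin{proof}
Let $v$ have length at most $N$. By \eqref{top}, its component in $X_\C^{\otimes N}$ is killed by $\int_{\gamma_1}\otimes\cdots\otimes\int_{\gamma_N}$ for all loops $\gamma_j$. A form whose integral over every loop is zero is exact, so by Lemma \ref{lemforms} the functionals $\int_\gamma$ separate the elements of $X_\C$. Hence this component vanishes, and $v=0$ by induction. For the last assertion, subtract the constant term and take $x=\varrho$.
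\end{proof}

\begin{lem}\label{lemprim}
Let $f$ be a function on a neighborhood of $\varrho$ such that $f(\varrho)=0$ and $df\in\Io(M)\cdot X$. Then the germ of $f$ extends to an element of $\Io(M)$. The same holds for $\Io_\C(M)$, with no condition on $f(\varrho)$.
\end{lem}

\begin{proof}
Write $df=\sum_a(\int v_a)\,a$, with $v_a=c_a+\sum_b[v_{ba}|b]$ integrable. This form is real-analytic on $\tM$ and closed near $\varrho$, hence closed everywhere:
$$\textstyle\sum_a\big(\int v_a\big)\,da+\sum_{a,b}\big(\int v_{ba}\big)\,b\wedge a=0\ .$$
Evaluate the two-forms at a point $x\in M$ and let the path from $\varrho$ to $x$ vary. Since $x$ is arbitrary, Lemma \ref{lemindep} gives $\sum_a[v_a|da]+\sum_{a,b}[v_{ba}|b\wedge a]=0$. As $Dv_a=0$, this expression is $Dv$ for $v=\sum_a[v_a|a]$. So $v$ is integrable, and $f=f(\varrho)+\int v$ near $\varrho$.
\end{proof}

\section{Averaging under the integral sign}

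\subsection{Convergence and poles}
Let $\Ss=\C\setminus(\Z+\R\tau)$, and let $\int_{\infty\tau}^0$ denote iterated integration along the half-line $x=s\tau$, with $s$ decreasing from $+\infty$ to $0$. For $t_j=\e(\zeta_j)$ we have
\begin{equation}\label{Iint}
I_{n_1,\ldots,n_\ell}(t)=\int_{\infty\tau}^0h(\zeta_1+x)dx\,(2\pi i\,dx)^{n_1-1}\cdots\,h(\zeta_\ell+x)dx\,(2\pi i\,dx)^{n_\ell-1}\ ,
\end{equation}
where exponents denote repeated letters. For $|t_j|<1$ this follows by expanding $h$ as a geometric series. For all $\zeta\in\Ss^\ell$ the first form decays exponentially and the others are bounded, so the integral is holomorphic there. It therefore continues \eqref{Iseries} along the spirals $\e(\zeta_j+\R\tau)$. This is the branch meant in \eqref{Eseries}.

\begin{thm}\label{thmA}
The series \eqref{Eseries} converges absolutely and locally uniformly for $\zeta\in\Ss^\ell$ and $1<|u_j|<|q|^{-1}$. Putting $\kappa_j=-F(\zeta_j+x;\alpha_j)\,dx$, we have
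\begin{equation}\label{Eint}
E_{n_1,\ldots,n_\ell}(\zeta;\alpha)=\int_{\infty\tau}^0\kappa_1\,(2\pi i\,dx)^{n_1-1}\cdots\,\kappa_\ell\,(2\pi i\,dx)^{n_\ell-1}\ .
\end{equation}
The product of this function with $\prod_{j=1}^\ell\theta(\alpha_j)\,(u_1\cdots u_j-1)^{n_j}$ extends holomorphically to $\Ss^\ell\times\C^\ell$.
\end{thm}

\begin{proof}
The function $A(\xi)=\sum_m|u^mh(\xi+m\tau)|$ is continuous off the lattice and satisfies $A(\xi+\tau)=|u|^{-1}A(\xi)$. Hence $A(\xi+s\tau)=O(|u|^{-s})$ for $s\geq0$, locally uniformly in $\xi\in\Ss$ and $u$. Insert \eqref{Iint} into \eqref{Eseries}, and let $N=n_1+\cdots+n_\ell$. On the domain $s_1\geq\cdots\geq s_N\geq0$, the sum of the absolute values of the integrands is $O(|u_1|^{-s_1})$, which is integrable. Fubini's theorem and \eqref{kronecker} give absolute convergence and \eqref{Eint}. The terms of \eqref{Eseries} are holomorphic and the sum of their absolute values is locally bounded, so convergence is locally uniform.

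Write the word in \eqref{Eint} as $\vartheta_1\cdots\vartheta_N$, and let $Y_b=\int_{\infty\tau}^0\vartheta_1\cdots\vartheta_b$, with $Y_0=1$. Let $\mu_b=u_1\cdots u_j$, where $\kappa_1,\ldots,\kappa_j$ are the forms $\kappa$ among the first $b$ letters. By \eqref{quasi}, $\int_{\infty\tau}^\tau\vartheta_1\cdots\vartheta_b=\mu_b^{-1}Y_b$. Cutting the half-line at $\tau$ and using \eqref{compose}, we find
\begin{equation}\label{recursion}
(1-\mu_b^{-1})\,Y_b=\sum_{0\leq a<b}\mu_a^{-1}\,Y_a\int_\tau^0\vartheta_{a+1}\cdots\vartheta_b\ .
\end{equation}
The integrals on the right are over a compact segment, on which $\theta(\alpha_j)\kappa_j$ is holomorphic in $(\zeta_j,\alpha_j)\in\Ss\times\C$. By induction, $Y_N$ is meromorphic with denominator $\prod_j\theta(\alpha_j)\prod_{b=1}^N(\mu_b-1)$. Finally, $\mu_b=u_1\cdots u_j$ for exactly $n_j$ values of $b$.
\end{proof}

We write $E$ for $E_{1,\ldots,1}$, with $E=1$ when $\ell=0$. Adding $s\tau$, for real $s$, to every $\zeta_j$ moves the endpoint in \eqref{Eint} from $0$ to $s\tau$. Differentiating at $s=0$ gives
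\begin{equation}\label{fiberODE}
\sum_{j=1}^\ell\frac{\partial E}{\partial\zeta_j}(\zeta;\alpha)=-F(\zeta_\ell;\alpha_\ell)\,E(\zeta_1,\ldots,\zeta_{\ell-1};\alpha_1,\ldots,\alpha_{\ell-1})\ .
\end{equation}

\begin{example}
In depth one, \eqref{recursion} reads $E(\zeta;\alpha)=(1-\e(-\alpha))^{-1}\int_0^\tau F(\zeta+x;\alpha)\,dx$.
\end{example}

\subsection{Multiple elliptic polylogarithms}\label{sectcoeff}
By Theorem \ref{thmA}, $QE$ is holomorphic at $\alpha=0$, where $Q=\prod_j\alpha_j(\alpha_1+\cdots+\alpha_j)$. Expanding $1/Q$ for $|\alpha_1|\gg\cdots\gg|\alpha_\ell|$, we obtain a Laurent series
$$E(\zeta;\alpha)=\sum_{k\in\Z^\ell}E^{(k_1,\ldots,k_\ell)}(\zeta)\,\alpha_1^{k_1-1}\cdots\alpha_\ell^{k_\ell-1}\ .$$

\begin{defn}
The \emph{multiple elliptic polylogarithms} are the functions $E^{(k_1,\ldots,k_\ell)}$ with all $k_j\geq0$. They are the coefficients of the finite part of $\alpha_1\cdots\alpha_\ell E$.
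\end{defn}

Since $Q$ is homogeneous, each Laurent coefficient of $E$ is a finite linear combination of Taylor coefficients of $QE$, and conversely. The same is true for any other product of linear forms which clears the poles.

\begin{rem}
Nothing is lost by taking all $n_j=1$. By \eqref{recursion}, multiplying $E$ by $-2\pi i\,\alpha_j$ and letting $\alpha_j\to0$, for $j\geq2$, replaces $\kappa_j$ by $2\pi i\,dx$. So the Laurent coefficients of every $E_{n_1,\ldots,n_\ell}$ are, up to constant factors, Laurent coefficients of a series $E$.
\end{rem}

\section{Unipotent monodromy}

\subsection{A lemma of linear algebra}
Let $K$ be a group generated by $g_1,\ldots,g_d$, acting unipotently on a commutative ring $R$ with ring of invariants $R^K$. It acts coefficientwise on power series in non-commuting variables $\z_1,\ldots,\z_d$.

\begin{lem}\label{lemmono}
Let $L=\sum_wL_w\,w\in R\langle\langle\z_1,\ldots,\z_d\rangle\rangle$ have constant term $1$. Suppose that $g_iL=C_iL$, where
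$$C_i=1+\sum_j\Pi_{ij}\,\z_j+\cdots\ \in\ R^K\langle\langle\z_1,\ldots,\z_d\rangle\rangle\ ,\qquad\Pi\in\mathrm{GL}_d(R^K)\ .$$
Then the coefficients $L_w$ span $R$ over $R^K$.
\end{lem}

\begin{proof}
For $v=(i_1,\ldots,i_N)$, put $\delta_v=(g_{i_N}-1)\cdots(g_{i_1}-1)$. This operator is $R^K$-linear, and $\delta_vL=(C_{i_1}-1)\cdots(C_{i_N}-1)L$. Taking terms of degree $N$ gives
$$(\delta_vL_w)_{|v|=|w|=N}=\Pi^{\otimes N}\ .$$
Let $f\in R$ be killed by all $\delta_v$ with $|v|=N+1$. Then $\delta_vf\in R^K$ for $|v|=N$. Since $\Pi^{\otimes N}$ is invertible, there are $c_w\in R^K$ such that $f-\sum_{|w|=N}c_wL_w$ is killed by all $\delta_v$ with $|v|=N$. Repeat this down to $N=0$, where $\delta_v$ is the identity.
\end{proof}

\subsection{Families of punctured curves}
Let $M\to B$ be either the map from $\E\setminus\Sigma$ to a point, or the locally trivial fibration $\En\to\E^{(n-1)}$. Its fibers are curves $\E\setminus\{\sigma_0,\ldots,\sigma_p\}$ with coordinate $\xi$. In the second case $\xi=\xi_n$, $\sigma_j=\xi_j$ and $p=n-1$. The map $\pi_1(M)\to\pi_1(B)$ is onto, and its kernel $K$ is generated by the images $g_1,\ldots,g_{p+2}$ of free generators of the fundamental group of the fiber through $\varrho$. The fibers of $\tM\to\widetilde B$ are connected and stable under $K$. On them we have the forms
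$$\varphi_j(\alpha)=F(\sigma_j-\xi;\alpha)\,d\xi=\sum_{k\geq0}\varphi_{j,k}\,\alpha^{k-1}\ ,\qquad0\leq j\leq p\ .$$

\begin{prop}\label{propspan}
Let $f_w\in\Io_\C(M)$ be functions, indexed by the words $w$ in the letters $(j,k)$, which satisfy
\begin{equation}\label{system}
f_\emptyset=1\ ,\qquad df_{w\,(j,k)}=f_w\,\varphi_{j,k}\quad\text{along the fibers}\ .
\end{equation}
Let $R\supset\Io_\C(M)$ be a commutative ring to which the action of $K$ extends unipotently. Then $R$ is generated as an $R^K$-algebra by $r(\xi)$ and the $f_w$.
\end{prop}

\begin{proof}
Take $p+2$ non-commuting variables $\x,\y_0,\ldots,\y_p$, let $\alpha=\operatorname{ad}\x$, and put
$$\Phi=\alpha\varphi_0(\alpha)\,\y_0+\sum_{j=1}^p\big(\varphi_j(\alpha)-\varphi_0(\alpha)\big)\y_j\ .$$
No negative power of $\alpha$ occurs, because $\varphi_{j,0}=d\xi$ for all $j$. Thus $\Phi=\sum\varphi_{j,k}\,Z_{j,k}$, where $Z_{j,k}$ is a polynomial in the variables with no terms of degree less than $\max(1,k)$. Let $Z_w$ be the product of the $Z_{j,k}$ along the word $w$, and put
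$$L=\Big(\sum_wf_w\,Z_w\Big)\,\e\big(r(\xi)\,\x\big)\ .$$
The coefficients of $L$ are polynomials in $r(\xi)$ and the $f_w$, and they lie in $\Io_\C(M)$. It suffices to show that $L$ satisfies the hypotheses of Lemma \ref{lemmono}.

By \eqref{system}, along the fibers we have $dL=LJ$, where
$$J=\nu\,\x+\e\big(-r(\xi)\,\alpha\big)\,\Phi\ .$$
By \eqref{quasi}, $J$ is doubly periodic in $\xi$. So $g_iL$ solves the same equation as $L$. Hence $C_i=(g_iL)L^{-1}$ is constant on each fiber of $\tM\to\widetilde B$, and is therefore $K$-invariant.

The linear parts of the $C_i$ are the periods of the linear part of $J$. In other words, on each fiber of $M\to B$, the matrix $\Pi$ is the period matrix of
$$\nu\ ,\quad d\xi\ ,\quad\varphi_{1,1}-\varphi_{0,1}\ ,\quad\ldots\ ,\quad\varphi_{p,1}-\varphi_{0,1}$$
in the basis of integral homology obtained by transporting the $g_i$. Up to sign, its determinant can be computed in any integral basis. Take lifts of the two cycles of $\E$, together with small circles around $\sigma_1,\ldots,\sigma_p$. The forms $\nu$ and $d\xi$ have periods $(0,2\pi i)$ and $(1,\tau)$ on the two cycles, and $0$ on the circles. The other forms have period matrix $-2\pi i\cdot\mathrm{Id}$ on the circles. Therefore $\det\Pi=\pm(2\pi i)^{p+1}$, which is a unit.
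\end{proof}

\section{Iterated integrals on a punctured curve}

\subsection{Normalization at the base point}
Let $M=\E\setminus\Sigma$, and let $\eta_1,\ldots,\eta_\ell$ be points of $\Sigma$, not necessarily distinct. Following \cite[\S10]{BL}, form the upper triangular unipotent matrix $G(\xi)$ with entries
$$G_{ab}(\xi)=E(\eta_{a+1}-\xi,\ldots,\eta_b-\xi;\alpha_{a+1},\ldots,\alpha_b)\ ,\qquad0\leq a\leq b\leq\ell\ .$$
By \eqref{fiberODE}, $dG_{ab}=G_{a,b-1}\,F(\eta_b-\xi;\alpha_b)\,d\xi$ for $a<b$. This linear system continues $G$ to $\tM$ from any disc on which it is defined. The matrix $G(\varrho)^{-1}G(\xi)$ is the solution equal to the identity at $\varrho$, so
\begin{equation}\label{Gint}
\big(G(\varrho)^{-1}G(\xi)\big)_{0\ell}=\int_\varrho^\xi F(\eta_1-x;\alpha_1)dx\,\cdots\,F(\eta_\ell-x;\alpha_\ell)dx\ .
\end{equation}

\begin{defn}
Put $\lambda=\int_\varrho^\xi\nu=2\pi i\,r(\xi-\varrho)$ and
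\begin{equation}\label{Hdef}
H_\ell=\e\Big(\sum_{j=1}^\ell\alpha_j\,r(\eta_j-\varrho)\Big)\,\big(G(\varrho)^{-1}G(\xi)\big)_{0\ell}\ .
\end{equation}
Let $\Fo=\Fo_\varrho(\E\setminus\Sigma)$ be the $\Q$-algebra generated by $\lambda$ and the Taylor coefficients in $\alpha$ of $\alpha_1\cdots\alpha_\ell H_\ell$, for all $\ell$ and all $\eta_1,\ldots,\eta_\ell\in\Sigma$.
\end{defn}

\begin{rem}
We have corrected two constants in \cite[\S\S10.3--10.4]{BL}. There the first generator is printed as $r(\xi-\varrho)$, but it is used as $\int\nu$. The prefactor of $H_\ell$ is printed as $\e(\sum\alpha_jr(\varrho))$, but it is used to convert $F\,d\xi$ into $\Omega$ at the base point, which is what the prefactor in \eqref{Hdef} does. Neither change affects the algebra generated over $\C$. Over $\Q$ they matter, by Lemma \ref{lemindep}.
\end{rem}

\subsection{Comparison theorem}

\begin{thm}\label{thmB}
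Integration from $\varrho$ is an isomorphism of $\Q$-algebras
$$V(X)\overset{\sim}{\longrightarrow}\Fo_\varrho(\E\setminus\Sigma)\ .$$
Moreover $\Uo(M)=C^\infty(M)\cdot\Fo$. Thus every homotopy invariant iterated integral of smooth forms on $M$ is a linear combination of elements of $\Fo$ with single-valued coefficients.
\end{thm}

\begin{proof}
We have $H_0=1$. For $\ell\geq1$, formula \eqref{Gint} and the oddness of $F$ give
$$H_\ell(\varrho)=0\ ,\qquad dH_\ell=-H_{\ell-1}\exp(\alpha_\ell\lambda)\,\Omega(\xi-\eta_\ell;-\alpha_\ell)\ .$$
Since $\lambda\in\Io(M)$, Lemma \ref{lemprim} and induction on $\ell$ show that $\Fo\subset\Io(M)$.

The coefficients of \eqref{Gint} satisfy \eqref{system}. They lie in the complex span $\C\Fo$, because the prefactor in \eqref{Hdef} is an invertible power series with constant coefficients. Also $r(\xi)\in\C\Fo$. Apply Proposition \ref{propspan}, in which now $K=\pi_1(M)$. For $R=\Uo(M)$ we have $R^K=C^\infty(M)$, which gives the second assertion. For $R=\Io_\C(M)$ we have $R^K=\C$ by Lemma \ref{lemindep}, so $\Io_\C(M)=\C\Fo$.

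Let $W\subset V(X)$ be the preimage of $\Fo$. Integration is injective on $V(X_\C)$ by Lemma \ref{lemindep}, so the inclusions $W\otimes\C\subset V(X)\otimes\C\subset V(X_\C)$ are equalities. Hence $W=V(X)$.
\end{proof}

Fix $x\in M$. The affine ring over $\C$ of the unipotent path torsor $\pi_1^{un}(M;\varrho,x)$ consists of the functions on the fiber of $\tM$ over $x$ which are killed by a power of the augmentation ideal.

\begin{cor}
Integration identifies $V(X)\otimes\C$ with this ring. The periods of $\pi_1^{un}(M;\varrho,x)$ for the rational structure $V(X)$ are the values of the elements of $\Fo$ at the points above $x$.
\end{cor}

\begin{proof}
Injectivity is Lemma \ref{lemindep}. An element of the affine ring extends to an element of $\Uo(M)$, by means of a bump function supported near $x$. The rest now follows from Theorem \ref{thmB}.
\end{proof}

\section{Iterated integrals on $\En$}

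\subsection{The total differential}
The function $\phi(z)=z/(1-z)$ satisfies $\phi(z)\phi(z')=\phi(z)\phi(z'/z)+\phi(z')\phi(z/z')$. Averaging in both variables by \eqref{kronecker} gives the Fay identity
\begin{equation}\label{fay}
F(\xi;\alpha)F(\xi';\alpha')=F(\xi;\alpha+\alpha')F(\xi'-\xi;\alpha')+F(\xi';\alpha+\alpha')F(\xi-\xi';\alpha)\ .
\end{equation}
From it we recover the differential equation of \cite[\S7.2]{BL}. Let $\zeta^a$ be $\zeta$ with its $a$-th entry removed, and let $\alpha^a$ be $\alpha$ with the two entries $\alpha_a,\alpha_{a+1}$ replaced by their sum.

\begin{lem}\label{lemdE}
With $\zeta_{\ell+1}=0$, we have $dE=-\sum_{a=1}^\ell P_a\,d(\zeta_a-\zeta_{a+1})$, where the $P_a$ are holomorphic in $\zeta\in\Ss^\ell$. They are given by $P_\ell=F(\zeta_\ell;\alpha_\ell)\,E(\zeta^\ell;\alpha_1,\ldots,\alpha_{\ell-1})$ and, for $a<\ell$ and $\zeta_a-\zeta_{a+1}\notin\Z+\tau\Z$, by
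$$P_a=F(\zeta_a-\zeta_{a+1};\alpha_a)\,E(\zeta^a;\alpha^a)+F(\zeta_{a+1}-\zeta_a;\alpha_{a+1})\,E(\zeta^{a+1};\alpha^a)\ .$$
\end{lem}

\begin{proof}
By analytic continuation we may assume $1<|u_j|<|q|^{-1/2}$. Differentiating \eqref{Eint} with respect to $\zeta_a$ replaces $\kappa_a$ by the exact form $-d_xF(\zeta_a+x;\alpha_a)$. Integrate out the $a$-th variable between its two neighbors. The boundary terms give $\partial E/\partial\zeta_a=P_{a-1}-P_a$. Here $P_0=0$, because $\kappa_1$ decays at infinity, and $P_\ell$ is as stated. For $0<a<\ell$, $P_a$ is the integral \eqref{Eint} with the two letters $\kappa_a\kappa_{a+1}$ replaced by the single form
$$-F(\zeta_a+x;\alpha_a)\,F(\zeta_{a+1}+x;\alpha_{a+1})\,dx\ .$$
Now apply \eqref{fay} to this form.
\end{proof}

\subsection{The general case}
By \eqref{compose}, the algebra $\Io_\C(\En)$ does not depend on the base point. We choose $\varrho$ so that all differences $\xi_i-\xi_j$, $i\neq j$, lie in $\Ss$. Let $\Po_n$ be the $\C$-algebra of germs at $\varrho$ generated by the $r(\xi_j)$ and the multiple elliptic polylogarithms
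$$E^{(k_1,\ldots,k_\ell)}(\xi_{i_1}-\xi_j,\ldots,\xi_{i_\ell}-\xi_j)\ ,\qquad i_1,\ldots,i_\ell,j\in\{0,\ldots,n\}\ ,\quad i_a\neq j\ .$$

\begin{thm}\label{thmC}
These germs continue to multivalued functions on $\En$ with unipotent monodromy, and
$$\Io_\C(\En)=\Po_n\ ,\qquad\Uo(\En)=C^\infty(\En)\cdot\Po_n\ .$$
Thus every homotopy invariant iterated integral on $\En$ is a polynomial in multiple elliptic polylogarithms and the $r(\xi_j)$, with single-valued coefficients. For integrable words in $X$ the coefficients can be taken constant.
\end{thm}

\begin{proof}
The $r(\xi_j)$ lie in $\Io_\C(\En)$. We show by induction on $\ell$ that so do all Laurent coefficients of $E(\xi_{i_1}-\xi_j,\ldots,\xi_{i_\ell}-\xi_j;\alpha)$. In Lemma \ref{lemdE}, the terms with $i_a=i_{a+1}$ vanish, since $d(\zeta_a-\zeta_{a+1})=0$. What remains is a sum of products of a series of depth $\ell-1$, of the same kind, with a form
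$$\pm F(\zeta;\alpha_b)\,d\zeta=\pm\,\e(-\alpha_b\,r(\zeta))\,\Omega(\zeta;\alpha_b)\ ,\qquad\zeta=\xi_i-\xi_{i'}\ ,\quad i\neq i'\ .$$
The coefficients of this form lie in $\Io_\C(\En)\cdot X$. Multiply the equation by a product $Q'$ of linear forms in $\alpha$ which clears all the denominators. By the induction hypothesis and Lemma \ref{lemprim}, the Taylor coefficients of $Q'E$ lie in $\Io_\C(\En)$. By \S\ref{sectcoeff}, so do the Laurent coefficients of $E$. Hence $\Po_n\subset\Io_\C(\En)$, which proves the first assertion.

Next, let $R\supset\Io_\C(\En)$ be a commutative ring to which the action of $\pi=\pi_1(\En)$ extends unipotently. We claim that $R=R^\pi\cdot\Po_n$. This is trivial for $n=0$. For $n\geq1$, the functions
$$f_{(j_1,k_1)\cdots(j_\ell,k_\ell)}=E^{(k_1,\ldots,k_\ell)}(\xi_{j_1}-\xi_n,\ldots,\xi_{j_\ell}-\xi_n)$$
satisfy \eqref{system} near $\varrho$ by \eqref{fiberODE}, and hence everywhere. Proposition \ref{propspan} gives $R=R^K\cdot\Po_n$. The ring $R^K$ contains $\Io_\C(\E^{(n-1)})$, and $\pi/K=\pi_1(\E^{(n-1)})$ acts unipotently on it. By induction $R^K=R^\pi\cdot\Po_{n-1}$, and the claim follows.

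Finally take $R=\Io_\C(\En)$, for which $R^\pi=\C$ by Lemma \ref{lemindep}, and $R=\Uo(\En)$, for which $R^\pi=C^\infty(\En)$.
\end{proof}

The constants in Theorem \ref{thmC} are complex. With the normalized functions of \S5, rational ones suffice.

\begin{cor}
The integral of an element of $V(X)$ along any path in $\En$ is a polynomial over $\Q$ in values of functions from the algebras $\Fo_{\varrho'}(\E\setminus\Sigma)$.
\end{cor}

\begin{proof}
Deform the path into a succession of paths along each of which only one coordinate moves. Each of these lies on a curve $\E\setminus\Sigma$, where $\Sigma$ consists of $0$ and the other coordinates. The space $X$ of $\En$ restricts to the space $X$ of this curve, and integrable words restrict to integrable words. Since $V(X)$ is stable under deconcatenation, we conclude by \eqref{compose} and Theorem \ref{thmB}.
\end{proof}

\end{document}
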